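\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\mathrm{Leb}}

\title[Finitary isomorphisms of renewal point processes]{A one-step construction of finitary isomorphisms of renewal point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Spinka's characterization of the stationary renewal point processes that are finitarily isomorphic to a Poisson point process, and of its extensions to marked and regenerative processes. Using marker words of variable length, we cut the process into independent cycles whose lengths have a law that does not depend on the jump distribution. The isomorphism keeps the cuts in place and recodes each cycle once.
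\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Ornstein theory shows that many stationary processes on the line, regarded as flows under translation, are isomorphic to a Poisson point process. It gives no way to read a bounded piece of the output from a bounded piece of the input. An isomorphism for which this is almost surely possible, in both directions, is called \textbf{finitary}. Soo and Wilkens~\cite{SW} constructed finitary isomorphisms between Poisson point processes of different intensities, Soo~\cite{Soo} between these and certain continuous-time Markov chains, and Kosloff and Soo~\cite{KoS} between certain reflected Brownian motions. Spinka~\cite{Sp1} then settled the problem for renewal point processes. This note gives a simpler proof of that result.

The gaps of a \textbf{renewal point process} are independent, with a common law $\mu$ on $(0,\infty)$ called the \textbf{jump distribution}. We say that $\mu$ has \textbf{exponential tails} if $\mu((t,\infty))\le Ke^{-ct}$ for some $K,c>0$ and all $t\ge0$. It has a \textbf{non-singular convolution power} if $\mu^{*k}$ has a non-zero absolutely continuous part for some $k\ge1$.

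\begin{thm}[Spinka~\cite{Sp1}]\label{thm:main}
Let $X$ be a stationary renewal point process with jump distribution $\mu$. If $\mu$ has exponential tails and a non-singular convolution power, then $X$ is finitarily isomorphic to every Poisson point process. Conversely, if $X$ is a finitary factor of some Poisson point process, then $\mu$ has both properties.
\end{thm}

Marks cost nothing extra in our argument. A marked point process is \textbf{simply-marked} if, conditionally on the points, the marks are independent and the law of each depends only on the gap preceding it.

\begin{thm}[Spinka~\cite{Sp1}]\label{thm:marked}
The first assertion of Theorem~\ref{thm:main} holds for stationary simply-marked renewal point processes, with marks in any standard Borel space.
\end{thm}

Now let $X=(X_t)_{t\in\R}$ be a stationary process with c\`adl\`ag paths in a Polish space. It is \textbf{finitarily-regenerative} over a renewal point process $\Lambda$ if $\Lambda$ is a finitary factor of $X$, and attaching to each point of $\Lambda$ the piece of path since the previous point produces a simply-marked process.

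\begin{thm}[Spinka~\cite{Sp1}]\label{thm:regen}
Suppose that $X$ is finitarily-regenerative over $\Lambda$, and that the jump distribution of $\Lambda$ has exponential tails and a non-singular convolution power. Then $X$ is finitarily isomorphic to every Poisson point process.
\end{thm}

The results of~\cite[Section~2]{Sp1} on Markov chains and Brownian motions are consequences of these theorems.

\medskip

Here is the idea of the proof. Read the gaps of $X$ as letters, and fix a set $W$ of words whose occurrences cannot overlap. The ends of these occurrences, called markers, cut $X$ into i.i.d.\ cycles. Let $\sigma$ be the law of the length of a cycle, and let $\lambda_W$ be the measure recording the lengths of the words in $W$. Their Laplace transforms satisfy
\begin{equation}\label{eq:count}
\frac{\hat\sigma(s)}{1-\hat\sigma(s)}=\frac{\hat\lambda_W(s)}{1-\hat\mu(s)},\qquad s>0.
\end{equation}
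We choose $W$ so that $\lambda_W$ is a small multiple of a translate of the \emph{tail function} of $\mu$:
\begin{equation}\label{eq:choice}
\lambda_W(dt)=\eps\,\mu((t-L,\infty))\,\1_{\{t\ge L\}}\,dt .
\end{equation}
Then $\hat\lambda_W(s)=\eps e^{-sL}(1-\hat\mu(s))/s$, so $\mu$ cancels from~\eqref{eq:count} and $\sigma$ depends only on $\eps$ and $L$. Any two of our processes therefore have markers with the same law, and it remains to replace each cycle of one by an equally long cycle of the other. The hypotheses on $\mu$ ensure that there are enough words of each length to achieve~\eqref{eq:choice}.

The proof in~\cite{Sp1} composes a chain of isomorphisms. It generates marks by resampling, and it modifies the jump distribution three times, using the key renewal theorem, until the hazard rate is bounded above and eventually bounded below. It then runs coupling from the past in a planar Poisson process. A later proof of the discrete-time analogue~\cite{Sp2} also begins by regularizing the tail, and then works with the hazard rate. The choice~\eqref{eq:choice} makes all of these steps unnecessary. We use no limit theorem of renewal theory and no earlier result on finitary codings.

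\medskip

Section~\ref{sec:prelim} fixes definitions and describes the sources of the ideas that we borrow. Section~\ref{sec:cycles} proves~\eqref{eq:count} and shows that matching cycle lengths yield a finitary isomorphism. Section~\ref{sec:words} constructs $W$, and Section~\ref{sec:proofs} deduces the three theorems.

\section{Preliminary definitions and background}\label{sec:prelim}

\subsection{Point processes and words}

A configuration is a locally finite subset of $\R$ whose points carry marks in a standard Borel space $S$. The unmarked case is that of a one-point space $S$. A \textbf{letter} is an element $x=(t,m)$ of $(0,\infty)\times S$, and its \textbf{length} is $|x|=t$. The letter at a point of a configuration consists of the distance from the previous point and the mark. A \textbf{word} $w$ is a finite, possibly empty, sequence of letters. Its length $|w|$ is the sum of the lengths of its letters.

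We use three standard properties of the Palm distribution of a stationary marked point process of finite positive intensity (see~\cite[Chapter~1]{BB}). It determines the law of the process. It is invariant under moving the origin to the next point. Finally, if some points are selected by a translation-equivariant rule, then the Palm distribution relative to the selected points is obtained by conditioning the origin to be selected.

A stationary simply-marked renewal point process is one whose letters $(x_i)_{i\in\Z}$ are i.i.d.\ under the Palm distribution. Here $x_0$ is the letter at the origin. Let $\pi$ be the law of a letter, so that its length has law $\mu$. The \textbf{weight} $Q$ on words, and the \textbf{length measure} $\lambda_D$ of a Borel set $D$ of words, are defined by
\[
Q:=\sum_{n\ge0}\pi^{\otimes n},\qquad \lambda_D(I):=Q\{w\in D:|w|\in I\}.
\]
We call $D$ \textbf{diffuse} if $Q(D)<\infty$ and, under $Q|_D$, the conditional law of a word given its length is almost surely atomless. We call $D$ \textbf{non-overlapping} if its words are non-empty and two different occurrences of them in a sequence of letters never share a position. For a measure $\nu$ on $[0,\infty)$ we write $\hat\nu(s):=\int e^{-st}\,\nu(dt)$.

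\subsection{Finitary factors and isomorphisms}

A \textbf{factor} from $X$ to $X'$ is a measurable, translation-equivariant map $\varphi$ such that $\varphi(X)$ has the law of $X'$. It is \textbf{finitary} if it has a \textbf{coding window}: a measurable function $R$, with $R(X)<\infty$ almost surely, such that $\varphi(\omega)$ and $\varphi(\omega')$ agree on $[-1,1]$ whenever $\omega$ and $\omega'$ agree on $[-R(\omega),R(\omega)]$. Two processes are \textbf{finitarily isomorphic} if there are finitary factors in both directions that are almost surely inverse to each other. This relation is transitive.

\subsection{Background}

Matching markers and recoding the blocks between them is the method of Keane and Smorodinsky~\cite{KS1,KS2}; see also Akcoglu, del Junco and Rahe~\cite{AJR}. In continuous time, recoding by isomorphisms of atomless probability spaces is used in~\cite{KoS,Sp1}. Our markers have renewal density $\eps\1_{\{t\ge L\}}$, and this target is not new either. The simple-selection processes of~\cite{Sp1} have such a density. In discrete time, \cite{Sp2} adapts~\cite{AJR,KS2} to produce such markers from words of a fixed length, once the tail has been regularized.

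Identity~\eqref{eq:count} is a form of the classical generating function for patterns without overlaps; see Guibas and Odlyzko~\cite{GO}. Lemma~\ref{lem:diffuse} is a standard fact going back to Rokhlin~\cite{Ro}, and our proof of the converse in Theorem~\ref{thm:main} follows~\cite{Sp1}. The new ingredient is the choice~\eqref{eq:choice}, together with its realization in Section~\ref{sec:words}.

\section{Markers and cycles}\label{sec:cycles}

The first lemma will be used twice: to select the marker words and to recode the cycles.

\begin{lemma}\label{lem:diffuse}
Let $D$ be a diffuse set of words.
\begin{enumerate}
\item Every measure $\nu\le\lambda_D$ is the length measure of a Borel subset of $D$.
\item Let $D'$ be a diffuse set for a second process, with weight $Q'$, and suppose that $\lambda_{D'}=\lambda_D$. Then there is a length-preserving Borel isomorphism between Borel subsets of full weight in $D$ and $D'$ that carries $Q|_D$ to $Q'|_{D'}$.
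\end{enumerate}
\end{lemma}

\begin{proof}
Identify $D$ with a Borel subset of $[0,1]$. Let $F_t$ be the conditional distribution function of $w$ given $|w|=t$, and put $\xi(w):=F_{|w|}(w)$. For $\lambda_D$-almost every $t$, the function $F_t$ is continuous. Hence, given $|w|=t$, the variable $\xi(w)$ is uniform on $[0,1]$, and $w$ is almost surely the least $y\in[0,1]$ with $F_t(y)\ge\xi(w)$. Thus the map $w\mapsto(|w|,\xi(w))$ carries $Q|_D$ to $\lambda_D\otimes\Leb|_{[0,1]}$, and it has a Borel inverse between sets of full measure.

For (1), take $\{w\in D:\xi(w)\le\frac{d\nu}{d\lambda_D}(|w|)\}$. For (2), compose the map for $D$ with the inverse of the map for $D'$.
\end{proof}

Let $X$ be a stationary simply-marked renewal point process, and let $W$ be a non-overlapping Borel set of words of positive weight. A \textbf{marker} is a point at which an occurrence of a word of $W$ ends. The \textbf{cycle} between consecutive markers $y<z$ is the word formed by the letters at the points of $(y,z]$; its length is $z-y$. Let $D(W)$ be the set of words that end with a word of $W$ and have no shorter prefix that does so. Since $W$ is non-overlapping,
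\begin{equation}\label{eq:restart}
\begin{gathered}
\text{if $y$ is a marker, then the markers after $y$ are exactly the ends}\\
\text{of those occurrences whose letters all come after $y$.}
\end{gathered}
\end{equation}
In particular, every cycle belongs to $D(W)$.

\begin{lemma}\label{lem:cycles}
The markers of $X$ are almost surely unbounded in both directions. Under their Palm distribution, the cycles are i.i.d.\ with law $Q|_{D(W)}$. The law $\sigma=\lambda_{D(W)}$ of the length of a cycle satisfies~\eqref{eq:count}.
\end{lemma}

\begin{proof}
Under the Palm distribution of $X$, the origin is a marker with probability $Q(W)>0$. The first claim follows from the ergodicity of $(x_i)_{i\in\Z}$.

Condition the origin to be a marker. This event depends only on $(x_i)_{i\le0}$, so $x_1,x_2,\dots$ remain i.i.d.\ with law $\pi$ and independent of $(x_i)_{i\le0}$. By~\eqref{eq:restart}, the next cycle is the unique prefix of $x_1x_2\cdots$ in $D(W)$. It therefore has law $Q|_{D(W)}$ and is independent of all earlier cycles. By invariance under moving the origin to the next marker, the cycles are i.i.d.

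We now compute in two ways the expectation of $\sum_y e^{-sy}$, where $y$ runs over the positive markers. Summing over the cycles gives $\sum_{n\ge1}\hat\sigma(s)^n$. On the other hand, by~\eqref{eq:restart} these markers correspond bijectively to the occurrences of words of $W$ in $x_1x_2\cdots$. The occurrences starting with $x_{n+1}$ contribute $\hat\mu(s)^n\hat\lambda_W(s)$, for each $n\ge0$. Summing the two geometric series gives~\eqref{eq:count}.
\end{proof}

\begin{prop}\label{prop:recode}
Let $(X,W)$ and $(X',W')$ be two pairs as above. If $D(W)$ and $D(W')$ are diffuse and have the same length measure, then $X$ and $X'$ are finitarily isomorphic.
\end{prop}

\begin{proof}
Let $\psi$ be the map from $D(W)$ to $D(W')$ given by Lemma~\ref{lem:diffuse}(2). Given a configuration $\omega$, consider each pair of consecutive markers $y<z$ whose cycle $d$ is in the domain of $\psi$, and write the word $\psi(d)$ on $(y,z]$. It fits exactly, since $|\psi(d)|=|d|$. Let $\varphi(\omega)$ consist of the marked points so written. Define $\varphi'$ in the same way from $W'$ and $\psi^{-1}$. Both maps are measurable and equivariant.

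Almost surely, all cycles of $X$ are in the domain of $\psi$. By Lemma~\ref{lem:cycles}, the markers of $X$, labeled by the $\psi$-images of their cycles, have the same Palm distribution as the markers of $X'$, labeled by their own cycles. These two stationary processes thus have the same law. Writing out the labels shows that $\varphi(X)$ has the law of $X'$.

Each word $\psi(d)$ lies in $D(W')$, so it ends at a $W'$-marker of $\varphi(X)$. By~\eqref{eq:restart}, it contains no other such marker. Hence $\varphi(X)$ has the same markers as $X$, and $\varphi'(\varphi(X))=X$ almost surely.

Finally, let $y'<y$ be the last two markers of $\omega$ before $-1$, and let $z$ be its first marker after $1$. Suppose that $\omega'$ agrees with $\omega$ on $[y',z]$. Then $y$ is a marker of $\omega'$, and by~\eqref{eq:restart} the two configurations have the same markers and cycles in $(y,z]$. So $\max\{|y'|,z\}$ is a coding window for $\varphi$. The same arguments apply to $\varphi'$.
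\end{proof}

\section{Marker words with prescribed lengths}\label{sec:words}

To achieve~\eqref{eq:choice}, we first find a non-overlapping set whose length density decays as slowly as any given exponential. We then discard the excess.

\begin{lemma}\label{lem:supply}
Suppose that $\mu$ has a non-singular convolution power, and let $c>0$. There is a non-overlapping Borel set $W_0$ of finite weight with the following properties.
\begin{enumerate}
\item For some $b,L_0>0$, we have $\lambda_{W_0}(dt)\ge be^{-ct}\1_{\{t\ge L_0\}}\,dt$.
\item If a Borel set of words has finite weight and each of its words ends with a word of $W_0$, then it is diffuse.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k$ such that $\mu^{*k}$ is non-singular. Every Borel set $B$ with $\mu(B)$ close enough to $1$ satisfies
\begin{equation}\label{eq:B}
(\mu|_B)^{*k}\text{ is non-singular}\qquad\text{and}\qquad\int_B e^{cu}\,\mu(du)\ge1 .
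\end{equation}
Indeed, $\mu^{*k}-(\mu|_B)^{*k}$ has mass $1-\mu(B)^k$, and $\int\min\{e^{cu},2\}\,\mu(du)>1$. Also, $\mu$ is not purely atomic, since $\mu^{*k}$ is not. We can therefore take $M$ large and partition $[1/M,M]$ into Borel sets $A,B,C$ such that $A$ and $C$ have small positive mass, $A$ contains no atom of $\mu$, and $B$ satisfies~\eqref{eq:B}. Let $\alpha,\beta,\gamma$ be the restrictions of $\mu$ to $A,B,C$. An $A$-letter is a letter whose length is in $A$, and likewise for $B$ and $C$.

The words made of $B$-letters have length measure $V:=\sum_{n\ge0}\beta^{*n}$, which is finite because $\mu(B)<1$. Let $g$ be the density of the absolutely continuous part of $V$, and let $N$ be a Lebesgue-null Borel set carrying its singular part. Define
\[
W_0:=\{xvx':\ x\text{ is an $A$-letter},\ v\text{ is a word of $B$-letters with }|v|\notin N,\ x'\text{ is a $C$-letter}\}.
\]
An occurrence containing a given position must start at the last $A$-letter at or before that position, and end at the first $C$-letter at or after it. So $W_0$ is non-overlapping. Its length measure is finite, with density $\alpha*\gamma*g$.

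\smallskip
\textbf{(1)} By~\eqref{eq:B}, $\beta^{*k}\ge f(t)\,dt$ for some bounded $f\ge0$ with $\int f>0$. The function $f*f$ is continuous, and so is positive on some open interval $I$. Then $f^{*2j}$ is continuous and positive on the $j$-fold sum $I+\dots+I$, which is longer than $M$ for large $j$. Since $g\ge f^{*2j}$ almost everywhere, there are $t_0,b_0>0$ such that
\begin{equation}\label{eq:lower}
g(t)\ge b_0e^{-ct}
\end{equation}
for almost every $t\in[t_0,t_0+M]$.

This bound propagates to the right. Since $V\ge\beta*V$, we have $g\ge\beta*g$ almost everywhere. Suppose that~\eqref{eq:lower} holds almost everywhere on $[t_0,r]$, where $r\ge t_0+M$. If $t\in[r,r+1/M]$ and $u\in B$, then $t-u\in[t_0,r]$. Hence, for almost every such $t$,
\[
g(t)\ge\int g(t-u)\,\beta(du)\ge b_0e^{-ct}\int e^{cu}\,\beta(du)\ge b_0e^{-ct}.
\]
By induction, \eqref{eq:lower} holds for almost every $t\ge t_0$. As $A,C\subset(0,M]$, we obtain (1) with $L_0=t_0+2M$ and $b=b_0\mu(A)\mu(C)$.

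\smallskip
\textbf{(2)} A word $d$ that ends with a word of $W_0$ factors uniquely as $d=d'w$ with $w\in W_0$. Let $a(d)$ be the length of the first letter of $w$. For fixed $d'$, the image of $Q|_{W_0}$ under $w\mapsto(a(d),|d|)$ is
\[
\alpha(du)\,(\gamma*g)(t-u-|d'|)\,dt .
\]
Integrating over $d'$, we see that on any set as in (2), the joint law of $(a(d),|d|)$ has a density with respect to $\alpha\otimes\Leb$. Given $|d|$, the conditional law of $a(d)$ thus has a density with respect to the atomless measure $\alpha$. So it has no atoms, and neither does the conditional law of $d$.
\end{proof}

\begin{prop}\label{prop:universal}
Suppose that $\mu$ has exponential tails and a non-singular convolution power. For every large enough $L$, and every $\eps>0$ small enough in terms of $L$, there is a non-overlapping Borel set $W$ of positive weight such that $D(W)$ is diffuse and its length measure $\sigma$ satisfies
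\[
\hat\sigma(s)=\frac{\eps}{\eps+se^{sL}},\qquad s>0 .
\]
\end{prop}

\begin{proof}
Choose $K,c>0$ with $\mu((t,\infty))\le Ke^{-ct}$ for all $t\ge0$, and apply Lemma~\ref{lem:supply} with this $c$. If $L\ge L_0$ and $\eps Ke^{cL}\le b$, then the measure on the right of~\eqref{eq:choice} is at most $\lambda_{W_0}$. The set $W_0$ is diffuse by Lemma~\ref{lem:supply}(2), so Lemma~\ref{lem:diffuse}(1) gives a set $W\subset W_0$ satisfying~\eqref{eq:choice}. This set is non-overlapping and has positive weight. By Lemma~\ref{lem:cycles}, $D(W)$ has weight $1$, so it is diffuse by Lemma~\ref{lem:supply}(2). Finally, $\int_0^\infty e^{-st}\mu((t,\infty))\,dt=(1-\hat\mu(s))/s$, and therefore~\eqref{eq:count} reads
\[
\frac{\hat\sigma(s)}{1-\hat\sigma(s)}=\frac{\eps e^{-sL}}{s}.\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:marked} and of the first assertion of Theorem~\ref{thm:main}]
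Let $X$ be the given process and let $X'$ be any Poisson point process. Both jump distributions have exponential tails and a non-singular convolution power, so we may apply Proposition~\ref{prop:universal} to both with the same $L$ and $\eps$. The two length measures of cycles have the same Laplace transform, and hence are equal. Proposition~\ref{prop:recode} gives the finitary isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regen}]
Let $\Lambda^+$ be the process $\Lambda$ in which each point $z$, with predecessor $y$, is marked by $(X_{y+t})_{0\le t<z-y}$. Such a path is determined by its duration and its values at rational times, so the marks lie in a standard Borel space. Since $\Lambda$ is a finitary factor of $X$, so is $\Lambda^+$. Gluing the marks together recovers $X$ finitarily. Thus $X$ is finitarily isomorphic to $\Lambda^+$, to which Theorem~\ref{thm:marked} applies.
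\end{proof}

It remains to prove the converse in Theorem~\ref{thm:main}. Recall that the jump distribution of a stationary renewal point process has a finite mean $m$. The first positive point has density $\mu((t,\infty))/m$, and the gaps that follow it are i.i.d.\ with law $\mu$.

\begin{proof}[Proof of the converse in Theorem~\ref{thm:main}]
Let $X=\varphi(\Pi)$, where $\Pi$ is a Poisson point process and $\varphi$ has coding window $R$. Choose $r\ge1$ such that the event
\[
G:=\{R(\Pi)\le r,\ X\cap(0,1)\ne\emptyset\}
\]
has positive probability. Let $H_0$ be the event that $\Pr(G\mid\Pi\cap[-r,r])>0$, and put $p:=\Pr(H_0)>0$. On $H_0$, some configuration in $G$ agrees with $\Pi$ on $[-r,r]$. Consequently, on $H_0$ the set $X\cap(0,1)$ is non-empty and is determined by $\Pi\cap[-r,r]$. Let $H_n$ be the corresponding event for the window centered at $3rn$, and let $Z_n$ be the first point of $X$ after $3rn$. The windows are disjoint, so the events $H_n$ are independent.

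If one of $H_0,\dots,H_n$ occurs, then $Z_0<3rn+1$. Therefore
\[
\frac1m\,\mu((3rn+2,\infty))\le\Pr(Z_0>3rn+1)\le(1-p)^{n+1},
\]
and $\mu$ has exponential tails.

Conditionally on $H_0\cap H_1$, the points $Z_0<Z_1$ are independent, because they are determined by disjoint windows. The conditional law of $Z_0$ is absolutely continuous, as its unconditional law is. Hence so is the conditional law of $Z_1-Z_0$. If all convolution powers of $\mu$ were singular, a single Lebesgue-null set would carry them all. That set would almost surely contain the distance from $Z_0$ to every later point of $X$, and in particular to $Z_1$ on $H_0\cap H_1$. This is a contradiction.
\end{proof}

\begin{remark}
The exponential bound on coding windows noted in~\cite{Sp1} can also be read off from this construction. The markers form a renewal point process that is a finitary factor of a Poisson point process, so $\sigma$ has exponential tails by the converse just proved. The window in Proposition~\ref{prop:recode} is at most $1$ plus the lengths of three cycles: those covering $-1$ and $1$, and the one preceding the former. Thus the isomorphisms of Theorems~\ref{thm:main} and~\ref{thm:marked}, and their inverses, have coding windows with exponential tails.
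\end{remark}

\end{document}
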